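# Simple Harish-Chandra modules for current algebras: a corrected statement and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained classification of the simple weight modules with finite multiplicities over a current algebra $\mathfrak g\otimes S$. This is the subject of Lau's main theorem [L, Theorem 4.3]. That theorem is false as printed, already for $\mathfrak{sl}_2$, because the centre of a Levi subalgebra need not act by evaluation. We prove the corrected theorem in the same generality and determine exactly when the printed one holds. Apart from basic algebra, the proof uses only the PBW theorem, the density theorem and Farkas' lemma.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $0$, and let $S\ne0$ be a finitely generated commutative unital $k$-algebra. Let $\mathfrak g\neq 0$ be a finite-dimensional semisimple Lie algebra with Cartan subalgebra $\mathfrak h$, roots $\Phi$, root lattice $Q$ and $\mathfrak{sl}_2$-triples $x_\alpha,h_\alpha,x_{-\alpha}$. Reductive algebras are covered at the end of §4. Write $\mathfrak a_S=\mathfrak a\otimes S$.

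Weights refer to $\mathfrak h\otimes1$. A weight module is *Harish-Chandra* if its weight spaces are finite dimensional, and *admissible* if their dimensions are bounded. For an $\mathfrak a$-module $X$ and a maximal ideal $M\subset S$, the *evaluation module* $X(M)$ is the pullback along $\mathfrak a_S\to\mathfrak a\otimes S/M=\mathfrak a$. A character $\chi$ defines a one-dimensional module $k_\chi$. *Cofinite* means of finite codimension.

An additive map $d:Q\to\mathbb Q$ splits $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$ into parts of negative, zero and positive degree. The algebras $\mathfrak p=\mathfrak l\oplus\mathfrak n$ are exactly the parabolic subalgebras containing $\mathfrak h$, including $\mathfrak g$ itself. Write $\mathcal P=\mathfrak p_S$ and $\mathfrak l=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s=[\mathfrak l,\mathfrak l]$.

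A simple weight $\mathfrak l_S$-module $W$ is regarded as a $\mathcal P$-module killed by $\mathfrak n_S$. The unique simple quotient of $U(\mathfrak g_S)\otimes_{U(\mathcal P)}W$ is denoted $L_{\mathcal P}(W)$, or $L_{\mathfrak p}(W)$ when $S=k$.

### The printed statement

Theorem 4.3 of [L] (we refer to the arXiv text) asserts the following for simple $\mathfrak g$.

- **(L1)** The simple Harish-Chandra modules are precisely the $L_{\mathcal P}(W)$ with $W$ simple and admissible.
- **(L2)** They are precisely the products $\bigotimes_i L_{\mathfrak p}(W_i)(M_i)$, where the $M_i$ are distinct and the $W_i$ are simple admissible $\mathfrak l$-modules with admissible tensor product.
- **(L3)** The maximal ideals and the factors are unique up to order.

In (L3), trivial factors must be omitted. The other two assertions fail for a more serious reason. Take $\mathfrak g=\mathfrak{sl}_2=\langle e,h,f\rangle$ and $\mathfrak p=\langle e,h\rangle$. Every linear form $\chi$ on $\mathfrak h_S$ gives a simple admissible $\mathfrak h_S$-module $k_\chi=kv$.

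**Example 1: (L1) fails.** Let $S=k[t]$. Put $\chi(h\otimes t^j)=1$ if $j$ is a square, and $0$ otherwise. If $a\in k[t]$ is monic of degree $m$ and $N>m+1$, then
$$(e\otimes t^{N^2-m})(f\otimes a)v=\chi(h\otimes t^{N^2-m}a)v=v.$$
So $a\mapsto(f\otimes a)v$ embeds $k[t]$ in one weight space of $L_{\mathcal P}(k_\chi)$.

**Example 2: (L2) fails.** Let $S=k[t]/(t^2)$ and $\chi(h\otimes t)=1$. The simple module $L_{\mathcal P}(k_\chi)$ is spanned by the vectors $(f\otimes1)^i(f\otimes t)^jv$, so it is Harish-Chandra. The only maximal ideal is $(t)$, so $h\otimes t$ kills every tensor product of evaluation modules. It does not kill $v$.

The error arises in [L, §§3–4], where the evaluation theorem of [BLL], proved for simple Lie algebras, is applied to the reductive algebra $\mathfrak l$.

### The corrected statement

A *jet at $M$* is a character $\chi$ of $\mathfrak l_S$ that vanishes on $\mathfrak l\otimes(k+M^n)$ for some $n\ge 1$. It amounts to a linear form on $\mathfrak z\otimes M/M^n$. For a simple admissible $\mathfrak l$-module $W$, put
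$$E(\mathfrak p,W,M,\chi)=L_{\mathcal P}\big(W(M)\otimes k_\chi\big).$$
For $\chi=0$ this is Lau's factor $L_{\mathfrak p}(W)(M)$, by (F3) below.

**Theorem.**

1. *The simple Harish-Chandra $\mathfrak g_S$-modules are precisely the modules $L_{\mathcal P}(W)$, where $W$ is a simple admissible $\mathfrak l_S$-module killed by $\mathfrak z\otimes I$ for some cofinite ideal $I\subseteq S$.*

2. *Each such $L_{\mathcal P}(W)$ is isomorphic to a module*
$$\bigotimes_{i=1}^qE(\mathfrak p,W_i,M_i,\chi_i),\tag{$*$}$$
*where the $M_i$ are distinct maximal ideals, $\chi_i$ is a jet at $M_i$, and the $W_i$ are simple admissible $\mathfrak l$-modules with $\bigotimes W_i$ admissible. Conversely, every module $(*)$ is a simple Harish-Chandra module. It is a tensor product of evaluation modules if and only if all $\chi_i=0$.*

3. *Two modules $(*)$, with trivial factors omitted and possibly different parabolics, are isomorphic if and only if they involve the same maximal ideals and their factors at each maximal ideal are isomorphic.*

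This contains the forward direction of (L1), the converse direction of (L2), and (L3). The other two directions are those refuted above. In §5 we also reduce the comparison of two factors to a question about $\mathfrak g$-modules.

### Previous work and what is new

For $S=k$, Fernando [F] proved the parabolic induction theorem and Mathieu [M] completed the classification. Dimitrov, Mathieu and Penkov [DMP] developed the method of the cone of injective roots, which we borrow. Britten, Lau and Lemire [BLL] classified the simple admissible $\mathfrak g_S$-modules for simple $\mathfrak g$, and [L] relies on their result. Calixto, Futorny and Rocha [CFR] treat map superalgebras, combining the methods of [L], [BLL] and [DMP].

The phenomena in both examples are known in highest weight theory. See Eswara Rao and Batra [EB, Lemma 2.3] for the cofiniteness condition, and Wilson [W] for truncated current algebras. Factors supported at non-reduced points also occur in Savage's work on map Virasoro algebras [S]. I have not seen the conflict with [L] recorded.

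The contributions here are the corrected theorem, the criterion in §5, and two simplifications.

- **Parabolic induction (Lemma 3).** The proof in [L] uses central characters of $\mathfrak{sl}_2$, Fernando's theorem that locally finite elements form a subalgebra, closure properties of sets of roots, and a three-case analysis. We need none of these. We call $\alpha$ injective when *some* $x_\alpha\otimes a$ is injective. One PBW factorisation then gives both the parabolic and the bound on multiplicities.
- **The admissible case (Lemma 2(b)).** We reprove the key result of [BLL]. We keep their plan of finding a vector killed by a square-zero ideal, but reduce their multi-step $\mathfrak{sl}_2$ argument to one linear dependence and the Leibniz rule.

Lemmas 1 and 2(a) are condensed forms of the arguments in [BLL, Propositions 3.4 and 4.3]. No result of the papers cited above is assumed.

## 2. Standard facts

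**(F1)** If an ideal of a Lie algebra kills a nonzero vector of a simple module, it kills the module. If $y$ is ad-nilpotent and $c\in k$, then $y-c$ is injective or locally nilpotent on each simple module. Indeed, the vectors killed by the ideal, or by a power of $y-c$, form a submodule.

**(F2)** A simple weight module with a nonzero finite-dimensional weight space has only scalar endomorphisms, since each endomorphism has an eigenvalue there. If $X$ is such an $\mathfrak a$-module and $Y$ is a simple $\mathfrak b$-module, then $X\otimes Y$ is simple over $\mathfrak a\oplus\mathfrak b$, by the density theorem.

Fix $d$. A module with weights in one coset $\lambda+Q$ is graded by $\deg\mu=d(\mu-\lambda)$. The group $d(Q)$ is cyclic, so if the degrees are bounded above, there is a highest component. We call it the *top*. The module induced from a simple weight $\mathfrak l_S$-module $W$ has top $W$, and its proper submodules lie in lower degrees. Hence its simple quotient $L_{\mathcal P}(W)$ is unique and has top $W$. This gives:

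**(F3)** Any simple $\mathfrak g_S$-module containing $W$ as a $\mathcal P$-submodule is isomorphic to $L_{\mathcal P}(W)$.

**(F4)** If a simple weight $\mathfrak g_S$-module $V$ has a top $W$, then $W=V^{\mathfrak n_S}$, the $\mathfrak l_S$-module $W$ is simple, and $V\cong L_{\mathcal P}(W)$.

To see (F4), note that $\mathfrak n_S$ kills $W$. If $v\neq0$ is homogeneous and killed by $\mathfrak n_S$, then $V=U(\mathfrak n^-_S)U(\mathfrak l_S)v$, which forces $U(\mathfrak l_S)v=W$.

**Lemma 1.** *A simple Harish-Chandra module $W$ over a finite direct sum of finite-dimensional reductive Lie algebras is a tensor product of simple Harish-Chandra modules over the summands.*

*Proof.* It suffices to treat two summands $\mathfrak a_1\oplus\mathfrak a_2$. Fix a weight $\lambda=(\lambda_1,\lambda_2)$. Choose $0\ne w\in W_\lambda$ such that $X=U(\mathfrak a_1)w$ has $\dim(X\cap W_\lambda)$ minimal. The Cartan subalgebra of $\mathfrak a_2$ acts on $X$ by $\lambda_2$, so $X$ is Harish-Chandra over $\mathfrak a_1$.

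If $0\neq X'\subseteq X$ is a submodule, then $W=U(\mathfrak a_2)X'$, so $\lambda_1$ is a weight of $X'$. Thus $X'\cap W_\lambda\ne0$, and minimality gives $w\in X'$. So $X$ is simple.

Now $W=U(\mathfrak a_2)X$ is a sum of copies of $X$. By (F2), $W\cong X\otimes\operatorname{Hom}_{\mathfrak a_1}(X,W)$. The second factor is simple and Harish-Chandra because $W$ is. ∎

## 3. The two main lemmas

**Lemma 2.** *Let $W$ be a simple Harish-Chandra $\mathfrak l_S$-module, and let $J=\{a\in S:(\mathfrak s\otimes a)W=0\}$.*

*(a) $J$ is a cofinite ideal.*

*(b) If $W$ is admissible, then $J$ is radical.*

*Proof.* (a) Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, the space $J$ is an ideal. Take a weight vector $v\neq0$ and put $Y=kv+\mathfrak s_Sv$. Both $Y$ and $\mathfrak s_SY$ lie in finite sums of weight spaces, so $J_0=\{a:(\mathfrak s\otimes a)Y=0\}$ is cofinite. For $a\in J_0$, $b\in S$ and $x,y\in\mathfrak s$,
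$$([x,y]\otimes ab)v=[x\otimes a,\,y\otimes b]v=0.$$
So the ideal $\mathfrak s\otimes J_0S$ kills $v$, and $J_0\subseteq J$ by (F1).

(b) Suppose $a^2\in J$. We must show $a\in J$. The ideal $\mathfrak s\otimes aS$ acts by commuting operators, which generate a commutative algebra $R\subseteq\operatorname{End}W$. For $b\in aS$ and a root $\alpha$ of $\mathfrak l$, consider the operators
$$x=x_\alpha\otimes1,\qquad y=x_\alpha\otimes b,\qquad z=\tfrac12h_\alpha\otimes b.$$
On $W$ they satisfy $[z,x]=y$ and $[x,y]=[z,y]=0$.

Let $B$ bound the weight multiplicities, and put $n=B^2$. For each weight $\lambda$, the $n+1$ maps $x^jy^{n-j}:W_\lambda\to W_{\lambda+n\alpha}$ are linearly dependent. So $W_\lambda$ is killed by some
$$u=\sum_{j=0}^m c_jx^jy^{n-j},\qquad c_m\neq0.$$
Since $z$ preserves $W_\lambda$, this space is also killed by $(\operatorname{ad}z)^mu=m!\,c_my^n$. Hence $y^n=0$ on $W$.

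Next, $D=\operatorname{ad}(x_{-\alpha}\otimes1)$ is a derivation of $R$ with $Dy=-2z$. By the Leibniz rule,
$$0=D^n(y^n)\in n!\,(-2z)^n+yR,$$
so $z$ is nilpotent too.

As $\alpha$ and $b$ vary, the operators $y$ and $z$ span the image of $\mathfrak s\otimes aS$, which is finite dimensional by (a). Finitely many commuting nilpotent operators kill a common nonzero vector. By (F1), $a\in J$. ∎

We use Farkas' lemma in the following form. If $\Sigma$ is a finite subset of a finite-dimensional rational vector space and $\beta\notin\mathbb Q_{\ge0}\Sigma$, then some linear form is nonpositive on $\Sigma$ and positive on $\beta$. We write $\mathbb N\Sigma$ for the monoid generated by $\Sigma$.

**Lemma 3.** *Every simple Harish-Chandra $\mathfrak g_S$-module $V$ has an admissible top for some $d$.*

*Proof.* Let $\Sigma$ be the set of roots $\alpha$ such that some $x_\alpha\otimes a$ acts injectively. Then
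$$\dim V_\mu\le\dim V_{\mu+\sigma}\qquad\text{for all }\mu\in\mathfrak h^*,\ \sigma\in\mathbb N\Sigma.\tag{1}$$

Put $U_\alpha=U(x_\alpha\otimes S)$. For $\alpha\notin\Sigma$, the image of $U_\alpha$ in $\operatorname{End}V$ is generated by finitely many commuting locally nilpotent operators, by (F1) and Lemma 2(a) with $\mathfrak l=\mathfrak g$. So $U_\alpha Y$ is finite dimensional whenever $Y$ is. For any weight $\lambda$ of $V$, PBW gives
$$V=\Big(\prod_{\alpha\in\Sigma}U_\alpha\Big)\Big(\prod_{\alpha\notin\Sigma}U_\alpha\Big)V_\lambda .$$
Hence there is a finite set $F$ of weights of $V$ such that
$$\text{every weight of }V\text{ lies in }F+\mathbb N\Sigma.\tag{2}$$

Let $\Sigma_0=\{\alpha\in\Sigma:-\alpha\in\mathbb N\Sigma\}$. If $\alpha\in\Sigma\setminus\Sigma_0$, then $-\alpha\notin\mathbb Q_{\ge0}\Sigma$. Otherwise $-m\alpha\in\mathbb N\Sigma$ for some $m\geq1$, and adding $(m-1)\alpha$ gives $\alpha\in\Sigma_0$. Farkas' lemma therefore gives a form that is nonpositive on $\Sigma$ and negative on $\alpha$. Let $d$ be the sum of these forms. Then $d\le0$ on $\Sigma$ and $d<0$ on $\Sigma\setminus\Sigma_0$.

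By (2), the degrees of $V$ are bounded above. Write a weight of the top as $\mu=\varphi+\sigma$, with $\varphi\in F$ and $\sigma\in\mathbb N\Sigma$. Since $\deg\varphi\le\deg\mu$, we have $d(\sigma)=0$. Thus $\sigma\in\mathbb N\Sigma_0$, and so $-\sigma\in\mathbb N\Sigma$. By (1), $\dim V_\mu\le\dim V_\varphi$. As $F$ is finite, the top is admissible. ∎

## 4. Proof of the theorem

**Step 1. Every simple Harish-Chandra module $V$ has the form in part 1.** By Lemma 3 and (F4), $V\cong L_{\mathcal P}(W)$ with $W$ simple and admissible. By Lemma 2(a) with $\mathfrak l=\mathfrak g$, there is a cofinite ideal $I$ such that $\mathfrak g\otimes I$ kills $V$. In particular, $\mathfrak z\otimes I$ kills $W$.

**Step 2. Every $W$ as in part 1 factors.** Let $J$ be the cofinite radical ideal of Lemma 2, and let $M_1,\dots,M_q$ be the maximal ideals containing $I\cap J$. Then $\bigcap M_i\subseteq J$, and $\bigcap M_i^n\subseteq I$ for large $n$. By the Chinese remainder theorem, $\mathfrak l_S$ acts on $W$ through its finite-dimensional reductive quotient
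$$\bigoplus_i\big((\mathfrak s\otimes S/M_i)\oplus(\mathfrak z\otimes S/M_i^n)\big)=\bigoplus_i\big(\mathfrak l\oplus(\mathfrak z\otimes M_i/M_i^n)\big).$$

The image of $\mathfrak h_S$ is a Cartan subalgebra of this quotient. It has a common eigenvector in any nonzero weight space of $W$, and this vector generates $W$. So $W$ is Harish-Chandra for the quotient. Apply Lemma 1. The central summands act by scalars, by (F2), and we obtain
$$W\cong\bigotimes_i X_i,\qquad X_i=W_i(M_i)\otimes k_{\chi_i},$$
with $W_i$ a simple weight $\mathfrak l$-module and $\chi_i$ a jet at $M_i$. As an $\mathfrak l$-module, $\bigotimes W_i\cong W$ is admissible. Hence so is each $W_i$.

**Step 3. The modules $(*)$.** Take any data as in part 2 and define $X_i$ as above. Put
$$X=\bigotimes X_i,\qquad E_i=L_{\mathcal P}(X_i),\qquad E=\bigotimes E_i.$$
Choose $n$ such that $\mathfrak l\otimes M_i^n$ kills $X_i$ for all $i$, and let $K=\bigcap M_i^n$.

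By (F3), $E_i$ is the pullback of the simple module induced from $X_i$ over the ring $S/M_i^n$. Since $S/K=\prod S/M_i^n$, (F2) shows that $X$ and $E$ are simple. As $X\subseteq E$ is a $\mathcal P$-submodule, (F3) gives $E\cong L_{\mathcal P}(X)$.

In particular, $E=U(\mathfrak n^-\otimes S/K)X$. This enveloping algebra has finitely many generators, all of negative degree, so its graded pieces are finite dimensional. The module $X$ is admissible and lies in a single degree. Hence $E$ is Harish-Chandra.

Steps 1–3 prove parts 1 and 2, except for the last sentence of part 2.

**Step 4. Evaluation modules.** If all $\chi_i=0$, then $E=\bigotimes L_{\mathfrak p}(W_i)(M_i)$. Conversely, suppose $E$ is a tensor product of evaluation modules. Then it is killed by $\mathfrak g\otimes(N+K)$, where $N$ is a finite intersection of maximal ideals. The ring $S/(N+K)$ is a quotient of a finite product of fields, so it is reduced. Hence $N+K\supseteq\bigcap M_i$. This intersection maps onto $\bigoplus M_i/M_i^n$, so each summand $\mathfrak z\otimes M_i/M_i^n$ kills $X$. Thus all $\chi_i=0$.

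**Step 5. Uniqueness.** Suppose two products $(*)$ are isomorphic. Insert trivial factors so that they read $\bigotimes E_i$ and $\bigotimes E_i'$ over the same ideals $M_i$. For large $n$, both are modules over the quotient $\bigoplus_i\mathfrak g\otimes S/M_i^n$ of $\mathfrak g_S$. Restricted to the $i$th summand, they are direct sums of copies of the simple modules $E_i$ and $E'_i$ respectively. So $E_i\cong E'_i$ for all $i$. The converse is clear. ∎

**Reductive algebras.** Let $\mathfrak c$ be abelian. By (F2), the simple Harish-Chandra modules of $(\mathfrak c\oplus\mathfrak g)_S$ are the modules $k_\psi\otimes V$, where $\psi$ is any linear form on $\mathfrak c_S$ and $V$ is as in the theorem. Both $\psi$ and $V$ are determined by the module. The passage to central extensions in [L, Remark 4.6] is independent of the error and applies unchanged.

## 5. Two complements

Neither result below is needed for the theorem.

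**Corollary.** *(L1) holds if and only if $\dim S<\infty$. (L2) holds if and only if $S\cong k^r$ for some $r$.*

*Proof.* If $\dim S<\infty$, take $I=0$ in part 1. Otherwise $S$ contains a transcendental element $t$. Example 1 then applies to a Borel subalgebra and any positive root, with $\chi$ extended linearly to $\mathfrak h_S$.

By part 2, (L2) holds exactly when all jets vanish. Taking $\mathfrak l=\mathfrak h$ shows that this means $M=M^2$ for every maximal ideal $M$. By Nakayama's lemma, this says that every $S_M$ is a field, that is, $S\cong k^r$. ∎

The next result shows that the isomorphism problem still reduces to $S=k$ in the presence of jets. Write $P,P'$ for the sets of roots of $\mathfrak p,\mathfrak p'$, and put
$$\Phi_\chi=\{\alpha\in\Phi:\chi(h_\alpha\otimes S)=0\}.$$
This set contains the roots of $\mathfrak l$.

**Proposition.** *The modules $E=E(\mathfrak p,W,M,\chi)$ and $E'=E(\mathfrak p',W',M,\chi')$ are isomorphic if and only if*

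*(a) $\chi=\chi'$ on $\mathfrak h_S$,*

*(b) $P\setminus\Phi_\chi=P'\setminus\Phi_\chi$, and*

*(c) $L_{\mathfrak p}(W)\cong L_{\mathfrak p'}(W')$.*

*Proof.* Let $d,d'$ define $\mathfrak p,\mathfrak p'$, and suppose $E\cong E'$. Each $y\in\mathfrak h\otimes M$ is ad-nilpotent on $\mathfrak g\otimes S/M^n$. By (F1), both $y-\chi(y)$ and $y-\chi'(y)$ are locally nilpotent on $E$. This gives (a).

If (b) fails, some $\alpha\notin\Phi_\chi$ has $d(\alpha)>0>d'(\alpha)$. Both gradings of $E$ are bounded above. So for any weight $\lambda$ of $E$, the space $Y=\bigoplus_{j\in\mathbb Z}E_{\lambda+j\alpha}$ is finite dimensional. For $a\in M$, the commutator $h_\alpha\otimes a=[x_\alpha\otimes a,x_{-\alpha}\otimes1]$ has trace $0=\chi(h_\alpha\otimes a)\dim Y$ on $Y$. Thus $\alpha\in\Phi_\chi$, a contradiction.

Now assume (a) and (b). We must show that $E\cong E'$ is equivalent to (c). Let $\psi=\pm\chi$ on $\mathfrak h_S$, extended by zero on the root spaces. It suffices to prove, for simple weight modules $X,X'$ over $\mathfrak l_S,\mathfrak l'_S$, that
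$$L_{\mathcal P}(X)\cong L_{\mathcal P'}(X')\ \Longrightarrow\ L_{\mathcal P}(X\otimes k_\psi)\cong L_{\mathcal P'}(X'\otimes k_\psi).$$

For rational $t\in[0,1]$, let $\mathfrak p_t=\mathfrak l_t\oplus\mathfrak n_t$ be defined by $d_t=(1-t)d+td'$. By (b), the roots of $\mathfrak l_t$ lie in $\Phi_\chi$, so $\psi$ is a character of $\mathcal P_t$. The common module on the left is bounded above for every $d_t$. Let $X_t$ be its top, so that $X_0\cong X$ and $X_1\cong X'$. Put $V_t=L_{\mathcal P_t}(X_t\otimes k_\psi)$.

If $\mathfrak p_u\subseteq\mathfrak p_t$, then $\mathfrak n_t\subseteq\mathfrak n_u$, so $X_u\subseteq X_t$ by (F4). Hence $V_t$ contains the $\mathcal P_u$-module $X_u\otimes k_\psi$, and $V_t\cong V_u$ by (F3).

Cut $[0,1]$ at finitely many rational points so that each $d_t(\alpha)$ has constant sign inside each piece. If $u$ is the midpoint of a piece and $t$ is either endpoint, then $\mathfrak p_u\subseteq\mathfrak p_t$. Therefore $V_0\cong V_1$. ∎
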